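\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\genus}{genus}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}

\title{A short proof that mapping class groups of avenue surfaces are one-ended}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oh, Qing and Wu proved that a stable avenue surface with an end of discrete type has a one-ended mapping class group. We give a short proof which takes place in the Cayley graph and moves a path off a given ball by applying a single mapping class. The argument extends to every avenue surface, including the Jacob's ladder surface, which answers a question of theirs.
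\end{abstract}
\maketitle

\section{Introduction}

The \emph{number of ends} of a group counts the unbounded pieces into which a bounded set can cut its Cayley graph. It is a classical quasi-isometry invariant of finitely generated groups. Rosendal's theory \cite{Rosendal} makes it available for Polish groups with a \emph{coarsely bounded} (CB) generating set (Section~\ref{sec:CB}), and Mann--Rafi \cite{MannRafi} showed that many mapping class groups of infinite-type surfaces have such a set.

Oh--Qing--Wu \cite{OQW} studied this invariant for the \emph{avenue surfaces} of Horbez--Qing--Rafi \cite{HQR}. Such a surface is a bi-infinite chain of copies of one block, running from an end $e_-$ to an end $e_+$ (Section~\ref{sec:avenue}). Our purpose is to give a simpler proof of their main theorem.

\begin{thmA}[Oh--Qing--Wu]
The mapping class group of a stable avenue surface with an end of discrete type is one-ended.
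\end{thmA}

The bi-infinite flute, whose block is a once-punctured annulus, is an example. The Jacob's ladder surface, whose block is a torus with two holes, has no end of discrete type, and \cite[Question~1.2]{OQW} asks about it and about the other stable avenue surfaces without such ends. Counting homology classes in place of ends, our proof answers this question.

\begin{thmB}
The mapping class group of every avenue surface is one-ended.
\end{thmB}

The proof in \cite{OQW} uses Schaffer-Cohen's quasi-isometry between the mapping class group and the translatable curve graph \cite{SC}. It decomposes end spaces into stable neighborhoods in order to build straight paths in that graph, and then moves these paths away from a ball by repeated surgeries called lassoing. We keep the plan of moving a path away from a ball, but need none of these tools. Let $h$ be the shift of the chain, and let $K$ be the normal subgroup of mapping classes supported in finitely many blocks. Every vertex of the Cayley graph far from the identity starts a ray of $h$-edges that avoids a given ball. Join two such rays by an \emph{arbitrary} path. A suitable element of $K$ carries the whole configuration off the ball, while moving the tails of the rays by at most one edge. This argument is given in Section~\ref{sec:criterion} for abstract groups. Section~\ref{sec:main} checks its hypotheses and proves Theorem~A, and Section~\ref{sec:genus} proves Theorem~B.

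Several ingredients come from earlier work. Our only estimate uses the Hamming distance of \cite[Section~4.3]{OQW}, and includes a version of their flux bound. Length functions that count the ends or homology classes carried across a curve appear in Grant--Rafi--Verberne \cite{GRV}, and the homological count is related to the homomorphisms of Aramayona--Patel--Vlamis \cite{APV}. Conjugation by the shift is used to make mapping classes small in \cite[Lemma~3.8]{SC}. Our criterion is an analogue of the classical theorem that a finitely generated group with an infinite, finitely generated normal subgroup of infinite index is one-ended (see \cite[Theorem~1.4.5]{Mihalik}).

Two later one-endedness theorems concern other groups. Bar-Natan--Qing--Rafi \cite{BQR} treat CB generated mapping class groups of stable surfaces of end-complexity at least $5$, whereas avenue surfaces have end-complexity $2$. Al-Rasheed \cite{AlRasheed} treats Polish groups that are not locally CB.

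\subsection*{Open Questions}
The result of \cite{BQR} comes with a quadratic upper bound on divergence. Our argument gives no bound on the lengths of the paths it produces.

\begin{ques}
What is the divergence of the mapping class group of an avenue surface?
\end{ques}

\section{Preliminaries and set-up}

\subsection{Number of ends of a graph}

Let $X$ be a connected graph, possibly locally infinite, with its path metric. Its number of ends $e(X)$ is the supremum, over bounded sets $B$ of vertices, of the number of unbounded components of $X\setminus B$. We will prove one-endedness in the following form.
\begin{equation}\label{eq:star}\tag{$*$}
\parbox{0.85\textwidth}{$X$ is unbounded, and for every bounded set $B$ there is a bounded set $B'$ such that any two vertices outside $B'$ are joined by a path in $X\setminus B$.}
\end{equation}

\begin{lem}\label{lem:star}
If $X$ satisfies \eqref{eq:star}, then $e(X)=1$, and every connected graph quasi-isometric to $X$ satisfies \eqref{eq:star}.
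\end{lem}

\begin{proof}
One component of $X\setminus B$ contains the unbounded set $X\setminus B'$, and the others lie in $B'$. So $e(X)=1$.

Let $f\colon X\to Y$ be a quasi-isometry. Choose $c$ so that $f(X)$ is $c$-dense and adjacent vertices have images at most $c$ apart. Given a bounded set $B\subset Y$, let $B_1$ be the preimage of its $c$-neighborhood. Vertices $y,y'$ at distance greater than $c$ from $f(B_1')$ are within $c$ of the images of vertices $x,x'\notin B_1'$. Join $x$ to $x'$ outside $B_1$, apply $f$, and fill the gaps with paths of length at most $c$. This joins $y$ to $y'$ outside $B$.
\end{proof}

\subsection{Geometry of big mapping class groups}\label{sec:CB}

Surfaces are connected and orientable. The group $\Map(\Sigma)$ of isotopy classes of orientation-preserving homeomorphisms of $\Sigma$ carries the quotient of the compact-open topology. It is Polish, and the stabilizer of an isotopy class of simple closed curves is open.

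A subset of a Polish group $G$ is \emph{CB} if its diameter is finite for each compatible left-invariant metric. It then has finite diameter for each continuous left-invariant pseudometric, since adding one to a compatible left-invariant metric gives another such metric. Finite unions and inverses of CB sets are CB.

\begin{thm}[\cite{Rosendal}]\label{thm:Rosendal}
A Polish group generated by a CB set has a CB neighborhood of the identity. All symmetric CB generating sets that contain a neighborhood of the identity give quasi-isometric Cayley graphs.
\end{thm}

These graphs define the quasi-isometry type and the number of ends of $G$. By Lemma~\ref{lem:star}, to show that $G$ is one-ended it is enough to verify \eqref{eq:star} for one of them.

\subsection{Avenue surfaces}\label{sec:avenue}

For ends $x,y\in\End(\Sigma)$, write $y\preceq x$ if each neighborhood of $x$ contains a copy of a neighborhood of $y$, where copies respect accumulation by genus \cite{MannRafi}. Let $E(x)$ be the class of $x$ under the resulting equivalence relation. It contains the $\Map(\Sigma)$-orbit of $x$.

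An \emph{avenue surface} is a surface $\Sigma$ with tame end space and no non-displaceable subsurface of finite type, such that $\Map(\Sigma)$ is CB generated and not CB. Tameness and the stronger condition of stability are local conditions on ends, for which we refer to \cite{MannRafi,OQW}. Apart from CB generation, the proof of Theorem~A uses this definition only through the following description, which is also the starting point of \cite{OQW}.

\begin{thm}[{\cite[Theorem~5.3 and Proposition~3.5]{SC}}]\label{thm:chain}
Every avenue surface is homeomorphic to a surface $S^{\natural\bZ}$, formed by gluing end to end a bi-infinite sequence of copies of a surface $S$ with two boundary circles.
\end{thm}

An end is of \emph{discrete type} if it is equivalent to a maximal end $x$ of $S$ for which $E(x)\cap\End(S)$ is finite.

We fix a model for $\Sigma=S^{\natural\bZ}$. A regular neighborhood of the union of $\partial S$ and an arc joining its two circles is a pair of pants. Thus $S$ is an annulus in which a disk has been replaced by a surface $F$ with one boundary circle. Accordingly, $\Sigma$ is the cylinder $\bR\times S^1$ in which the integer translates of a disk in $(0,1)\times S^1$ have been replaced by copies $F_n$ of $F$, with $F_n$ lying over $(n,n+1)$.

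Let $\gamma_n$ be the curve $\{n\}\times S^1$, and let $\Sigma_I$ be the part of $\Sigma$ over an interval $I$. The unit shift $h$ sends $F_n$ to $F_{n+1}$ and $\gamma_n$ to $\gamma_{n+1}$. The end space consists of the clopen sets $\End(F_n)$ and two further ends $e_+$ and $e_-$, whose neighborhood bases are given by $\Sigma_{[m,\infty)}$ and $\Sigma_{(-\infty,-m]}$. Let $\mathcal C$ be the set of isotopy classes of simple closed curves separating $e_+$ from $e_-$. For $\alpha\in\mathcal C$, let $\alpha_\pm$ be the side of $\alpha$ containing $e_\pm$.

\section{A criterion for one-endedness}\label{sec:criterion}

Let $G$ be a group with a symmetric generating set $A\ni 1$. Write $\abs{g}$ for word length and $d(g,g')=\abs{g^{-1}g'}$ for the metric on the Cayley graph $X$. Left multiplication acts on $X$ by automorphisms.

\begin{prop}\label{prop:criterion}
Suppose that $h\in A$ and a normal subgroup $K$ of $G$ satisfy the following.
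\begin{enumerate}
\item $K$ is unbounded.
\item $d(h^n,K)\to\infty$ as $\abs{n}\to\infty$.
\item For each $k\in K$, we have $h^{-n}kh^n\in A$ for all but finitely many $n\in\bZ$.
\end{enumerate}
Then $X$ satisfies \eqref{eq:star}.
\end{prop}

\begin{proof}
By (1), $X$ is unbounded. Let $B$ be the closed ball of radius $R$ about $1$. By (2), there is an $M$ such that $\abs{h^n}>2R$ for all $n\ge M$. We join any two vertices $x,y$ of word length greater than $R+M$ by a path outside $B$.

One of the rays $(xh^n)_{n\ge0}$ and $(xh^{-n})_{n\ge0}$ avoids $B$. Indeed, if $xh^i,xh^{-j}\in B$ with $i,j\ge0$, then $\abs{h^{i+j}}\le 2R$, so $i<M$ and $\abs{x}\le R+i<R+M$. Let $\rho_x$ be such a ray, and choose $\rho_y$ in the same way. Let $L$ be the connected subgraph formed by $\rho_x$, $\rho_y$ and any path from $x$ to $y$.

Since $K$ is normal, every $g\in G$ satisfies
\[
d(gh^n,K)=d(h^n,Kg^{-1})\ge d(h^n,K)-\abs{g}.
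\]
So by (2), only finitely many vertices of $L$ lie within $R$ of $K$. By (1), some $k\in K$ is at distance greater than $R$ from these finitely many vertices, and hence from all of $L$. Thus $k^{-1}L$ avoids $B$.

Finally, $x^{-1}k^{-1}x\in K$ and
\[
k^{-1}xh^n=xh^n\cdot h^{-n}(x^{-1}k^{-1}x)h^n .
\]
By (3), the vertices $k^{-1}xh^n$ and $xh^n$ are equal or adjacent when $\abs{n}$ is large. So $k^{-1}L$ meets or is adjacent to $\rho_x$, and likewise $\rho_y$. Hence $\rho_x\cup k^{-1}L\cup\rho_y$ spans a connected subgraph of $X\setminus B$ containing $x$ and $y$.
\end{proof}

\section{Stable avenue surfaces}\label{sec:main}

Let $\Sigma=S^{\natural\bZ}$ be as in Section~\ref{sec:avenue}. Let $K\le\Map(\Sigma)$ be the subgroup of classes having a representative supported in $\Sigma_{[-m,m]}$ for some $m$. Any permutation of finitely many disjoint disks inside an annulus is realized by a homeomorphism that fixes the boundary and has prescribed orientation-preserving restrictions to the disks. So for each $m\ge1$ there is an element $\sigma_m\in K$, supported in $\Sigma_{[-m,m]}$, which exchanges $F_j$ with $F_{-1-j}$ for $0\le j<m$.

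\subsection{Hamming distance}

\begin{lem}\label{lem:hamming}
Suppose that $\Sigma$ has an end of discrete type. Then $\Map(\Sigma)$ preserves $\{e_+,e_-\}$, and there is a $\Map(\Sigma)$-invariant pseudometric $H$ on $\mathcal C$ such that
\begin{equation}\label{eq:H}
H(\gamma_0,\sigma_m\gamma_0)\ge m
\qquad\text{and}\qquad
H(\gamma_n,k\gamma_0)\ge\abs{n}
\end{equation}
for all $m\ge1$, $n\in\bZ$ and $k\in K$.
\end{lem}

\begin{proof}
Choose $x\in\End(F_0)$ with $E(x)\cap\End(F_0)$ finite, and let $D$ be its $\Map(\Sigma)$-orbit. The sets $D_n=D\cap\End(F_n)=h^n(D_0)$ all have the same finite size $r\ge1$. Since $x$ is isolated in the orbit $D$, every point of $D$ is isolated in $D$. The sets $D_n$ converge to $e_\pm$ as $n\to\pm\infty$, so $e_\pm\notin D$ and $D=\bigsqcup_nD_n$. The accumulation points of $D$ are therefore exactly $e_+$ and $e_-$, and this pair is preserved.

For $\alpha,\beta\in\mathcal C$, put
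\[
P(\alpha)=D\cap\End(\alpha_+),\qquad H(\alpha,\beta)=\abs{P(\alpha)\mathbin{\triangle}P(\beta)}.
\]
Each curve is compact, so $P(\gamma_m)\subset P(\alpha)\subset P(\gamma_{-m})$ for large $m$. Hence $H$ is finite, and it is a pseudometric. We have $P(g\alpha)=gP(\alpha)$ if $g$ fixes $e_\pm$, and $P(g\alpha)=D\setminus gP(\alpha)$ if $g$ exchanges them. In both cases $g$ preserves $H$.

The set $P(\sigma_m\gamma_0)$ is obtained from $P(\gamma_0)$ by replacing $D_0,\dots,D_{m-1}$ with $D_{-m},\dots,D_{-1}$. So $H(\gamma_0,\sigma_m\gamma_0)=2rm$.

Given $k$ and $n$, choose $m>\abs{n}$ with $k$ supported in $\Sigma_{[-m,m]}$. Then $k$ fixes $P(\gamma_m)$ pointwise, so $P(k\gamma_0)=kP(\gamma_0)$ consists of $P(\gamma_m)$ and $rm$ further points. The set $P(\gamma_n)$ consists of $P(\gamma_m)$ and $r(m-n)$ further points. So $H(\gamma_n,k\gamma_0)\ge r\abs{n}$.
\end{proof}

\subsection{Main theorem}

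\begin{proof}[Proof of Theorem A]
By Theorem~\ref{thm:Rosendal}, $\Map(\Sigma)$ has a symmetric CB generating set $A$ containing $h$ and a neighborhood of the identity. We check the hypotheses of Proposition~\ref{prop:criterion}.

A class lies in $K$ exactly when it has a representative that is the identity on neighborhoods of $e_+$ and $e_-$. Since $\{e_+,e_-\}$ is preserved by Lemma~\ref{lem:hamming}, $K$ is normal.

The left-invariant pseudometric $(g,g')\mapsto H(g\gamma_0,g'\gamma_0)$ is continuous, because the stabilizer of $\gamma_0$ is open. So $A$ has finite diameter for it, and by the triangle inequality there is a $\lambda>0$ such that
\[
H(g\gamma_0,g'\gamma_0)\le\lambda\, d(g,g')\qquad\text{for all } g,g'\in\Map(\Sigma).
\]
Now \eqref{eq:H} gives $\abs{\sigma_m}\ge m/\lambda$ and $d(h^n,K)\ge\abs{n}/\lambda$, which prove (1) and (2).

If $k$ is supported in $\Sigma_{[-m,m]}$, then $h^{-n}kh^n$ is supported in $\Sigma_{[-m-n,m-n]}$. These sets leave every compact set as $\abs{n}\to\infty$, so $h^{-n}kh^n\to1$. As $A$ is a neighborhood of $1$, this proves (3).

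Thus the Cayley graph satisfies \eqref{eq:star}, and $\Map(\Sigma)$ is one-ended by Lemma~\ref{lem:star}.
\end{proof}

\section{Avenue surfaces without discrete-type ends}\label{sec:genus}

The preceding proof used only that $\Map(S^{\natural\bZ})$ is CB generated and that the conclusion of Lemma~\ref{lem:hamming} holds. We now obtain that conclusion from genus.

\begin{lem}\label{lem:genus}
The conclusion of Lemma~\ref{lem:hamming} holds whenever $S$ has finite positive genus.
\end{lem}

\begin{proof}
The ends accumulated by genus are exactly $e_+$ and $e_-$, so this pair is preserved.

Let $V$ be the quotient of $H_1(\Sigma;\bQ)$ by the radical of the intersection form. The group $\Map(\Sigma)$ acts linearly on $V$. Choose a compact subsurface $W_n\subset F_n$ with one boundary circle which carries all the genus of $F_n$, and let $V_n$ be the image of $H_1(W_n;\bQ)$ in $V$. By Mayer--Vietoris, $H_1(\Sigma;\bQ)$ is spanned by the homology of the $W_n$ and that of their planar complement. The latter lies in the radical, while the spaces $H_1(W_n;\bQ)$ are nondegenerate and mutually orthogonal. Hence $V=\bigoplus_nV_n$, and each $V_n$ has dimension $r=2\genus(S)$.

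For $\alpha\in\mathcal C$, let $P_\pm(\alpha)$ be the image of $H_1(\alpha_\pm;\bQ)$ in $V$. The same argument gives $P_+(\gamma_n)=\bigoplus_{j\ge n}V_j$ and $P_-(\gamma_n)=\bigoplus_{j<n}V_j$. For subspaces $U,U'$ of $V$, put
\[
\delta(U,U')=\dim U/(U\cap U')+\dim U'/(U\cap U').
\]
This satisfies the triangle inequality: since $(U\cap U')/(U\cap U'\cap U'')$ embeds in $U'/(U'\cap U'')$, we have
\[
\dim U/(U\cap U'')\le\dim U/(U\cap U')+\dim U'/(U'\cap U'').
\]
Define
\[
H(\alpha,\beta)=\delta(P_+(\alpha),P_+(\beta))+\delta(P_-(\alpha),P_-(\beta)).
\]
For large $m$, each $P_\pm(\alpha)$ lies between $P_\pm(\gamma_m)$ and $P_\pm(\gamma_{-m})$, so $H$ is finite. A mapping class either preserves the two terms or exchanges them, so $H$ is an invariant pseudometric.

The space $P_+(\sigma_m\gamma_0)$ is obtained from $P_+(\gamma_0)$ by replacing $V_0,\dots,V_{m-1}$ with $V_{-m},\dots,V_{-1}$. So $H(\gamma_0,\sigma_m\gamma_0)\ge2rm$. If $k$ is supported in $\Sigma_{[-m,m]}$ and $m>\abs{n}$, then $k$ fixes $P_+(\gamma_m)$. This subspace therefore has codimension $rm$ in $P_+(k\gamma_0)=kP_+(\gamma_0)$, and it has codimension $r(m-n)$ in $P_+(\gamma_n)$. So $H(\gamma_n,k\gamma_0)\ge r\abs{n}$.
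\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Sigma=S^{\natural\bZ}$ be an avenue surface. We use one more result of Schaffer-Cohen \cite[Section~4]{SC}, recalled in \cite[Section~2.7]{OQW}: if $S^{\natural\bZ}$ is tame, has no end of discrete type, and $S$ has genus zero or infinity, then $\Map(S^{\natural\bZ})$ is CB. Since $\Map(\Sigma)$ is not CB, either Lemma~\ref{lem:hamming} or Lemma~\ref{lem:genus} applies. The proof of Theorem~A then shows that $\Map(\Sigma)$ is one-ended.
\end{proof}

\end{document}
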